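\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\title{Hyperbolicity of the complex of special factors of a generalized Baumslag-Solitar group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{theointro}{Theorem}
\newtheorem{corintro}[theointro]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}

\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\cH{\mathcal H}
\def\cS{\mathcal S}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\maketitle

\begin{abstract}
We prove that the special factors of a generalized Baumslag-Solitar (GBS) group form a Gromov hyperbolic complex, unless the group is defined by a graph with at most two edges, and that the Whitehead algorithm follows the geodesics of this complex. The deformation space may be infinite dimensional. The proof applies to every deformation space of trees with slender edge groups. We also show that an automorphism of a GBS group with a primitive train track representative is loxodromic exactly when it is fully irreducible, and we give an algorithm which decides whether this is the case.
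\end{abstract}

\bigskip

A generalized Baumslag-Solitar (GBS) group is a group $G$ acting cocompactly on a tree with infinite cyclic vertex and edge stabilizers. With three elementary exceptions, all such actions of $G$ lie in a single deformation space \cite{For06}, which is the Outer space of $G$. It is much less tame than the Outer space of a free group. Already for $BS(2,4)$ it is infinite dimensional, and $\Out(G)$ is not finitely generated \cite{CL,Clay}.

Papin \cite{Pap21} introduced the \emph{special factors} of $G$ as a substitute for free factors, and gave a Whitehead algorithm which finds the smallest special factor containing a loxodromic element. She then studied \emph{fully irreducible} automorphisms, those with no periodic conjugacy class of proper special factors. Among automorphisms which have a train track representative and are \emph{pseudo-atoroidal}, meaning that no loxodromic element has iterates of bounded length, she showed how to detect the fully irreducible ones \cite{Pap22a}. Under further assumptions she proved that their axes in the deformation space are strongly contracting \cite{Pap22b}, following Algom-Kfir \cite{AK}.

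For free groups, this part of the theory is organized around the complex of free factors. Bestvina and Feighn \cite{BF14} proved that this complex is hyperbolic and that its loxodromic elements are the fully irreducible automorphisms, in analogy with the theorem of Masur and Minsky on curve complexes \cite{MM}. Hyperbolicity also follows from that of the free splitting complex \cite{HM13,KR,HH}, and it extends to free products \cite{HM14,GH22}. All these proofs use trivial edge groups and a bound on the number of edges of a splitting. Neither is available for GBS groups, where even chains of special factors can be arbitrarily long \cite{Pap21}. In this paper we prove that the complex of special factors is nevertheless hyperbolic.

\bigskip

We work in the following generality. Let $G$ be a finitely generated group. Let $\A$ be a family of finitely generated subgroups, closed under conjugation and under taking subgroups. Let $\D$ be a deformation space of $G$-trees with edge groups in $\A$, and let $N(\D)$ be the least number of orbits of edges of a tree in $\D$. A \emph{proper special factor} is a non-elliptic subgroup which is the fundamental group of a proper connected subgraph of $T/G$, for some $T\in\D$. The graph $\F(\D)$ has a vertex for each conjugacy class of proper special factors, and two classes are joined when a member of one contains a member of the other.

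\begin{theointro}\label{theo:main}
If $N(\D)\geq 3$, then $\F(\D)$ is connected and $\delta$-hyperbolic, where $\delta$ is an absolute constant.
\end{theointro}

\begin{corintro}
Let $G$ be a GBS group which is not defined by a graph of groups with at most two edges. The complex of special factors of $G$ is hyperbolic, both for the cyclic deformation space and for each restricted deformation space.
\end{corintro}

Some assumption on $N(\D)$ is needed, since the graph is disconnected for the free group of rank two. Theorem \ref{theo:main} also applies to virtually free groups, to graphs of finitely generated abelian groups, and to JSJ deformation spaces over slender groups. For trivial edge groups it gives back the hyperbolicity theorems of \cite{BF14,HM14}, which we do not use. To our knowledge it is new for non-trivial edge groups, apart from cases which reduce to free products.

The algorithm of \cite{Pap21} unfolds a tree until the axis of the given element avoids an edge. We show that it makes no detours.

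\begin{theointro}\label{theo:geod}
Suppose $N(\D)\geq3$. Every subpath of a Whitehead path (Definition \ref{defi:path}) lies at uniformly bounded Hausdorff distance, in $\F(\D)$, from any geodesic between its ends. This applies to the sequence of trees produced by the algorithm of \cite{Pap21} on a simple element.
\end{theointro}

\bigskip

We then turn to the dynamics of automorphisms of a GBS group $G$. Here $\D$ is the cyclic deformation space or a restricted one, $N(\D)\geq3$, and automorphisms are required to preserve $\A$.

\begin{theointro}\label{theo:lox}
An automorphism with a primitive train track representative acts loxodromically on $\F(\D)$ if and only if it is fully irreducible.
\end{theointro}

\begin{theointro}\label{theo:algo}
There is an algorithm which, given $G$, $\A$, an automorphism and a primitive train track representative for it, decides whether the automorphism is fully irreducible.
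\end{theointro}

Here $\A$ is given by finite data as in \cite[Section 3]{Pap21}. For $N(\D)\geq3$, Theorem \ref{theo:algo} removes the pseudo-atoroidal assumption from the algorithm of \cite{Pap22a}, a problem left open there.

We do not prove that train track representatives exist. For the cyclic deformation space of a group with no non-trivial integer modulus, fully irreducible automorphisms have primitive ones, by \cite{For06}, \cite[Theorem 50]{Mei} and \cite[Lemma 1.9]{Pap22a}. This gives:

\begin{corintro}\label{cor:modulus}
Suppose that $G$ has no non-trivial integer modulus, that $\D$ is its cyclic deformation space and that $N(\D)\geq3$. Every automorphism of $G$ either is loxodromic or has a finite orbit in $\F(\D)$, and one can decide which.
\end{corintro}

\bigskip

The proof of Theorem \ref{theo:main} does not go through a complex of splittings. We show that a long piece of the axis of an element determines the corresponding part of any Whitehead path for that element, and that such pieces are passed on to its neighbours in the complex. It follows that detours around a Whitehead path are exponentially long. Two facts replace the finiteness properties of Outer space. First, a tree can be cut into boundedly many orbits of segments along which stabilizers are monotone. Second, two lifts of a long segment under a sequence of folds must overlap.

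Several ideas come from earlier work. Legal segments along folding paths are the main tool of \cite{BF14}, the halving of paths goes back to \cite{HM13}, and the use of unfoldings comes from \cite{GH19,Pap21}. Aougab \cite{Aou} and Bowditch \cite{Bow} showed, for curve graphs, how a bounded distance can absorb constants which depend on the complexity.

Section \ref{sec:def} sets up the objects. Section \ref{sec:dist} relates distances to the way segments cover a tree, and Section \ref{sec:lifts} proves the overlap property. Section \ref{sec:compare} compares two Whitehead paths and contains the main argument. Theorems \ref{theo:main} and \ref{theo:geod} are proved in Section \ref{sec:hyp}. The results on automorphisms are in Section \ref{sec:iwip}, which is independent of Sections \ref{sec:lifts} to \ref{sec:hyp}.

\section{Definitions}\label{sec:def}

\subsection{Trees and special factors}

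Let $G$ and $\A$ be as in the introduction. Trees are simplicial, their edges have length $1$, and $G$ acts without inversion. The \emph{deformation space} $\D$ consists of the minimal $G$-trees with edge stabilizers in $\A$ which have the same elliptic subgroups as a given one \cite{GL07}. Vertices of valence $2$ are allowed. We write $N=N(\D)$ and assume throughout that $N\geq3$. The constants implied by $O(\cdot)$ are absolute.

A \emph{segment} is a finite geodesic edge path and a \emph{line} is a bi-infinite one. A subset of a tree \emph{covers} it if it contains an edge of each orbit. A \emph{loop} is a segment whose first and last edges are distinct and lie in the same orbit as oriented edges, say $e$ and $\gamma e$. Then $\gamma$ is loxodromic, and its axis is the union of the translates of the loop by powers of $\gamma$. We say that a loxodromic element covers a tree, or crosses an edge, when its axis does.

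\begin{lem}\label{lem:basic}
Let $S\in\D$. Collapsing an invariant subforest with no loop gives a tree of $\D$. Any set of fewer than $N$ orbits of edges is avoided by some loxodromic element. The group $G$ fixes no vertex and no end of $S$.
\end{lem}
\begin{proof}
The components of a subforest with no loop are bounded, so their stabilizers are elliptic. This proves the first claim, and the second follows from the definition of $N$. If $G$ fixed an end, the translates of any axis would form an invariant subtree, so every axis would cover $S$.
\end{proof}

Remove from $S\in\D$ a non-empty set $E$ of orbits of open edges. The non-elliptic stabilizers of components of $S\setminus E$ are the proper special factors \emph{visible} in $S$. We simply call them \emph{factors}. A factor $H$ contains a loxodromic element, so it has a minimal subtree $T_H$ in each $T\in\D$. A loxodromic element $y$ is \emph{simple} if it fails to cover some tree of $\D$. A pair $\{y,y'\}$ is \emph{simple} if the union of the two axes fails to cover some tree of $\D$.

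Unless stated otherwise, a \emph{map} between trees is equivariant and sends each edge to an edge or to a vertex. A map to a minimal tree is onto. The next two lemmas are standard; compare \cite[Proposition 2.2]{GL17} and \cite[Sections 2.4 and 4]{Pap21}.

\begin{lem}\label{lem:blowup}
Let $R_0,T\in\D$ and let $E_0$ be a non-empty set of orbits of edges of $R_0$. There are $R\in\D$, a non-empty set $E$ of orbits of edges of $R$ and a map $R\to T$ such that $R\setminus E$ and $R_0\setminus E_0$ define the same factors, and the component of $R\setminus E$ stabilized by a factor $H$ is sent isomorphically onto $T_H$.
\end{lem}
\begin{proof}
Collapse the components of $R_0\setminus E_0$. Replace each vertex by a copy of $T_H$ if its stabilizer $H$ is not elliptic, and by a vertex of $T$ fixed by $H$ otherwise. Edge stabilizers are elliptic in $T$, so the edges can be attached equivariantly to these copies. Send each of them to the segment of $T$ joining its ends, and subdivide it accordingly. The tree $R$ obtained has the same elliptic subgroups as $T$. Its minimal subtree contains all the copies and projects onto the collapsed tree, so $R$ is minimal.
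\end{proof}

\begin{lem}\label{lem:inter}
Let $H,H'$ be factors. There is a tree in which $H$ and all non-elliptic intersections $H\cap gH'g^{-1}$ are visible. In particular these intersections are factors and form finitely many conjugacy classes.
\end{lem}
\begin{proof}
Let $H'$ be the stabilizer of a component $Y$ of $T\setminus E'$. Lemma \ref{lem:blowup} gives a tree $R$ in which $H$ is visible, with component $T_H$. Remove also the edges of $R$ which are sent into $E'$. Then $T_H$ falls into the non-empty subtrees $T_H\cap gY$, whose stabilizers are the groups $H\cap gH'g^{-1}$. If $T_H\cap gY$ is empty, this group fixes the bridge between the two subtrees and is elliptic.
\end{proof}

It is convenient to use a bipartite model for $\F(\D)$.

\begin{defi}
The vertices of the graph $X$ are the trees of $\D$, up to equivariant isomorphism, and the conjugacy classes of simple elements. An element $y$ is joined to a tree $S$ when $y$ does not cover $S$. We write $d$ for the distance in $X$.
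\end{defi}

\begin{lem}\label{lem:qi}
Sending a factor to one of its loxodromic elements is a quasi-isometry $\F(\D)\to X$ with absolute constants.
\end{lem}
\begin{proof}
Nested factors are visible in a common tree by Lemma \ref{lem:inter}, so their loxodromic elements are at distance at most $2$. Every simple element lies in a factor, so the map is coarsely onto. Two factors with a common loxodromic element are at distance at most $2$, again by Lemma \ref{lem:inter}. It remains to bound the distance between two factors $H,H'$ visible in the same tree $S$.

The factor $H$ is defined by a connected subgraph $\Delta$ of $\Gamma=S/G$. There is an edge $e$ outside $\Delta$ such that all other edges lie in one component of $\Gamma\setminus e$: take a non-separating edge if possible, and a terminal edge otherwise. This component defines a factor $H_e$ containing $H$. Define $e'$ and $H_{e'}$ likewise for $H'$. As $N\geq3$, some component of $\Gamma\setminus\{e,e'\}$ defines a factor, which is conjugate into both $H_e$ and $H_{e'}$. So $H$ and $H'$ are at distance at most $4$.
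\end{proof}

We will see in Lemma \ref{lem:exist} that $X$ is connected. From now on we work in $X$, and Theorem \ref{theo:geod} is understood through Lemma \ref{lem:qi}.

\subsection{Strands}

A \emph{monotone segment} is a segment $e_1\dots e_k$, with edges in distinct orbits, such that for $i<k$ the edges issuing from the terminal vertex $v$ of $e_i$ are exactly $\bar e_i$ and the edges of $G_v\cdot e_{i+1}$. Then $G_{e_i}=G_v\supset G_{e_{i+1}}$. We picture $e_1$ at the top and $e_k$ at the bottom. The stabilizer of an edge fixes everything above it. A geodesic which goes down $e_i$, with $i<k$, must continue along a translate of $e_{i+1}$. A geodesic which goes up may turn back along a translate of the edge it came from.

\begin{lem}
Each $S\in\D$ contains at most $6N$ monotone segments which together contain exactly one edge of each orbit.
\end{lem}
\begin{proof}
Let $\Gamma=S/G$ have first Betti number $b$ and $l$ vertices of valence $1$. Cut it at the vertices of valence other than $2$. This gives at most $3b+2l-3$ arcs, unless $\Gamma$ is a circle, which we cut at one vertex. Call an edge $e$ \emph{full} at an endpoint $v$ if $G_e=G_v$. A \emph{summit} is a subpath of the interior of an arc, possibly a single vertex, whose edges are full at both ends, and such that the two edges leaving it are not full at their endpoints on it. Cut each arc at one vertex of each summit. Along each part the groups first decrease and then increase, so each part lifts to at most two monotone segments. With $r$ summits in all, we get at most $6b+4l-6+2r$ segments, or $2+2r$ for a circle.

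The group of a summit or of a vertex of valence $1$ fixes only one lift of it. These groups are therefore maximal elliptic subgroups, and no two are conjugate. They are vertex stabilizers in every tree of $\D$, and $b$ is also an invariant of $\D$ \cite{GL07}. A tree with $N$ orbits of edges gives $l+r\leq N+1-b$, and the bound follows.
\end{proof}

We fix such a family in each tree. The translates of its members are the \emph{strands}, and a subsegment of a strand is a \emph{piece}. Put
\[
m=12N+2 .
\]
The description of geodesics above has the following consequences.
\begin{itemize}
\item[(S1)] Let $e$ be an edge of a strand $\nu$, and let $\nu_-$ be the part of $\nu$ below $e$. A line through $e$ contains $h\nu_-$ for some $h\in G_e$. So does a segment through $e$ which has a covering subsegment on each side of $e$.
\item[(S2)] A covering line contains a translate of each strand. So does a segment with three edge-disjoint covering subsegments.
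\item[(S3)] A segment with no loop is a concatenation of at most $m$ pieces.
\end{itemize}
For (S2), apply (S1) to the top edge. For (S3), cut the segment at each vertex where the two adjacent edges are not consecutive edges of a strand. Every piece but the first and the last contains a bottom edge, and each orbit of edges is crossed at most twice.

A \emph{short element} of $S$ is a loxodromic element which does not cover $S$ and whose axis has a fundamental domain with no loop. An invariant subforest which contains a loop contains the axis of a short element. Indeed one can take a shortest loop in it, after removing one orbit of edges if the subforest is all of $S$.

\subsection{Folds and Whitehead paths}

A \emph{fold} identifies equivariantly two edges $x,x'$ with the same origin, where $x'\notin G\bar x$. The equivalence relation on edges is generated by the pairs $(gx,gx')$, so \emph{two edges identified by a fold share a vertex}. A collapse identifies no edges. If $T\in\D$, every map from a cocompact tree to $T$ is a collapse followed by finitely many folds, because the edge stabilizers of $T$ are finitely generated \cite[Section 2]{BF91}.

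\begin{defi}\label{defi:path}
A \emph{path} is a sequence $S_n\to\dots\to S_0$ of trees of $\D$ in which each map is a fold or a collapse. We say that $S_i$ comes \emph{before} $S_j$ if $i>j$. A segment or a line of $S_i$ is \emph{legal} if it is sent isometrically to $S_0$.

A \emph{Whitehead path} for a simple element, or a simple pair, is a path such that the axes in $S_n$ are legal and their union does not cover $S_n$.
\end{defi}

Suppose that under a map $S\to S'$ some orbit of edges of $S'$ is the image of a single orbit. An element avoiding that orbit in $S$ avoids its image in $S'$, so $d(S,S')\leq2$. In particular, consecutive trees of a path are at distance at most $2$. We will often use the following consequence: if a path has diameter at least $2r(L+2)$, then starting from its first tree one can pick $r$ further trees, in order, each at distance at least $L$ from the previous one.

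\begin{lem}\label{lem:exist}
For every simple element or simple pair and every $T\in\D$, there is a Whitehead path with $S_0=T$. In particular $X$ is connected.
\end{lem}
\begin{proof}
Lemma \ref{lem:blowup} gives a tree $R$ not covered by the axes, and a map $R\to T$ which is isometric on them. Among all such maps from subdivisions of $R$, choose one with the fewest orbits of non-collapsed edges. Write it as a collapse followed by folds. The intermediate trees have the same elliptic subgroups as $T$ and have edge stabilizers in $\A$. If one of them were not minimal, we could insert the retraction onto its minimal subtree. This would fix the axes and collapse more edges, contrary to our choice.
\end{proof}

\section{Covering numbers and distances}\label{sec:dist}

\begin{defi}
The \emph{covering number} $\kappa(\sigma)$ of a segment $\sigma\subset S$ is the largest number of edge-disjoint covering subsegments of $\sigma$. For distinct vertices $p,q$ of $S$, put $\rho(p,q)=\kappa([p,q])+1$.
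\end{defi}

Under concatenation, $\kappa$ is superadditive and $\kappa+1$ is subadditive. So $\rho$ is an invariant metric on the vertices of $S$. The covering number of a legal segment does not decrease along a path. A segment with $\kappa\geq3$ contains a loop.

The aim of this section is to show that quantities polynomial in $N$ account for only a bounded distance in $X$.

\begin{lem}\label{lem:light}
There is an absolute $N_0$ with the following property. If $N\geq N_0$ and $Z$ is a set of $k\geq1$ orbits of edges of $S\in\D$, then some element which does not cover $S$ crosses $Z$ at most $k/\sqrt N$ times per period.
\end{lem}
\begin{proof}
The \emph{weight} of a path is the number of its edges in $Z$. View $S/G$ as a graph with at most $6N$ edges, the strands. Delete the strands of weight greater than $3k/N$, of which there are fewer than $N/3$, and one more strand.

We cut the remaining graph into balls, as in \cite{Awe}. Choose a vertex, and take the smallest ball around it such that the number of strands leaving the ball is at most $1/18$ of the number of strands inside. The latter number is multiplied by at least $19/18$ at each earlier step, so the radius is $O(\log N)$. Delete the strands leaving the ball, set the ball aside, and repeat. This deletes at most $N/3$ further strands, so fewer than $N$ have been deleted in all.

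By Lemma \ref{lem:basic}, some loxodromic element avoids the bottom edges of the deleted strands. By (S1) it avoids these strands altogether. So one of the balls has a non-elliptic fundamental group $H$. Lift a tree of shortest paths in this ball. This gives generators of $H$ which move a base vertex along segments of weight $O(k\log N/N)$. By Serre's lemma \cite[I.6.5]{Serre}, some generator or product of two generators is loxodromic. It does not cover $S$, and its period has weight $O(k\log N/N)$.
\end{proof}

\begin{prop}\label{prop:absorb}
For each $c\geq1$ there is a constant $C$, depending only on $c$, such that:
\begin{enumerate}
\item[(a)] if a simple element $y$ crosses some orbit of edges of $T\in\D$ at most $N^c$ times per period, then $d(y,T)\leq C$;
\item[(b)] if in a path some orbit of edges of $S_0$ is the image of at most $N^c$ orbits of edges of $S_n$, then $d(S_n,S_0)\leq C$.
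\end{enumerate}
\end{prop}
\begin{proof}
(a) Suppose that $y$ covers $T$ and crosses the orbit $z$ exactly $k$ times per period. Take a Whitehead path for $y$ ending at $T$, and let $S$ be its first tree which is covered by $y$. Then $d(y,S)\leq3$, and at most $k$ orbits of edges of $S$ are sent onto $z$.

Between $S$ and $T$, the number of orbits sent onto $z$ drops fewer than $k$ times. Two trees for which this number is the same are at distance at most $2$. Hence $d(S,T)\leq4k$, which is enough when $N<N_0$.

When $N\geq N_0$, Lemma \ref{lem:light} applied to $S$ gives a simple element at distance at most $4$ from $y$ which crosses $z$ at most $k/\sqrt N$ times per period in $T$. After at most $2c+1$ such steps we reach an element which avoids $z$.

(b) A short element of $S_n$ crosses the given orbit of $S_0$ at most $2N^c\leq N^{c+1}$ times per period. Apply (a).
\end{proof}

\begin{prop}\label{prop:growth}
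For each $c\geq1$ there is a constant $C$, depending only on $c$, such that if a path has diameter at least $C$, then every legal segment of $S_n$ containing a loop has an image in $S_0$ with $\kappa\geq N^c$.
\end{prop}
\begin{proof}
Let $L$ be large in terms of $c$. Pick trees $U_0=S_n,U_1,U_2,U_3$ in this order along the path, each at distance at least $L$ from the previous one.

We claim that the image of a legal loop of $U_i$ covers $U_{i+1}$. We may assume that the loop contains no smaller loop. Its element $\gamma$ then crosses each orbit of edges of $U_i$ at most twice per period, and its axis is legal. If the image did not cover $U_{i+1}$, then $\gamma$ would be simple and adjacent to $U_{i+1}$. Proposition \ref{prop:absorb}(a) would then bound $d(U_i,U_{i+1})$, which proves the claim.

So the given segment covers $U_1$. By Proposition \ref{prop:absorb}(b), it crosses each orbit of edges of $U_2$ at least $3N^c$ times. It therefore contains $N^c$ edge-disjoint loops in $U_2$, and each of them covers $U_3$.
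\end{proof}

\begin{cor}\label{cor:rho}
For each $c\geq1$ there is a constant $C$, depending only on $c$, such that if $y$ is simple and $\rho(p,yp)\leq N^c$ for some vertex $p$ of $T\in\D$, then $d(y,T)\leq C$.
\end{cor}
\begin{proof}
The segment $[p,yp]$ contains a fundamental domain of the axis. Adding one edge of the axis to this domain gives a loop with $\kappa\leq N^c$. This loop is the image of a legal loop in the first tree of a Whitehead path for $y$. By Proposition \ref{prop:growth}, that path has bounded diameter.
\end{proof}

\section{Lifts of a segment}\label{sec:lifts}

In a free group, bounded cancellation is controlled by the volume, since each fold reduces the number of orbits of edges \cite{BFH}. Here a fold may identify two edges of the same orbit, which only enlarges stabilizers. The next lemma shows that, when two legal segments are zipped together, this can happen only at the start. In this section we fix a path $S_n\to\dots\to S_0$ and write $f$ for the maps to $S_0$.

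\begin{lem}\label{lem:zip}
Let $\alpha,\beta$ be legal segments of a tree $U$ of the path, with the same origin, distinct first edges and the same image in $S_0$. Then $\kappa(\alpha)\leq1$.
\end{lem}
\begin{proof}
Write $\alpha=\alpha_1\dots\alpha_k$ and $\beta=\beta_1\dots\beta_k$. Let $i\geq0$ be maximal such that $\alpha_j\in G\beta_j$ for all $j\leq i$. We show that neither $\alpha_1\dots\alpha_i$ nor $\alpha_{i+1}\dots\alpha_k$ covers $U$.

\emph{The first part.} If $j\leq i$, an element sending $\beta_j$ to $\alpha_j$ fixes $f(\alpha_j)$ and does not fix $\alpha_j$. Suppose the first part covers $U$. Then for every edge $e$ of $U$, the image $f(e)$ is an edge whose stabilizer does not fix $e$. This stabilizer is elliptic in $U$, so we can orient $e$ towards its fixed subtree. If $e$ points away from its endpoint $p$, then the non-empty set $\Fix_U(G_{f(p)})\subset\Fix_U(G_{f(e)})$ lies beyond $e$. So at most one edge points away from each vertex. All oriented paths then lead to the same vertex or the same end, which is fixed by $G$. This contradicts Lemma \ref{lem:basic}.

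\emph{The second part.} Fold $\alpha_1$ with $\beta_1$, then $\alpha_2$ with $\beta_2$, and so on. The map $f$ factors through all the trees obtained, so they have the same elliptic subgroups as $U$. The first $i$ folds do not change the set of orbits of edges, so fold number $i+1$ identifies edges in distinct orbits. We claim that all later folds do too.

Suppose we fold edges $x,x'$ in distinct orbits, with origin $v$ and endpoints $u,u'$. Let $a,a'$ be the next edges, with origins $u,u'$. If $u'=gu$, then $g$ fixes $f(u)$ and is elliptic. It fixes the midpoint $v$ of $[u,u']$ and sends $x$ to $x'$, which is absurd. So $u$ and $u'$ lie in distinct orbits, and hence so do $a$ and $a'$. (They cannot lie in opposite orbits, as $S_0$ has no inversion.)

The fold merges $Gx$ with $Gx'$, and $G\bar x$ with $G\bar x'$, and no other orbits of oriented edges. Given the orbits of their origins, $a$ and $a'$ can end up in one orbit only if $a=g\bar x$ and $a'=g'\bar x'$ with $g\in G_u$ and $g'\in G_{u'}$. In that case $g$ does not fix $x$ and $g'$ does not fix $x'$, so the fixed subtrees of $g$ and $g'$ are disjoint. But both elements fix $f(u)=f(u')$. This contradiction proves the claim.

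Each of the last $k-i$ folds thus reduces the number of orbits of edges by one. So $k-i$ is smaller than the number of orbits of edges of $U$.
\end{proof}

\begin{prop}\label{prop:lifts}
Let $\sigma,\sigma'$ be legal segments of $S_j$ with the same image in $S_0$.
\begin{enumerate}
\item[(a)] If they have no common edge, then $\kappa(\sigma)\leq3$.
\item[(b)] In all cases $\kappa(\sigma')\leq\kappa(\sigma)+4$.
\item[(c)] If $j\geq1$ and the image of $\sigma$ in $S_{j-1}$ has $\kappa\geq4$, then vertices of $\sigma$ and $\sigma'$ with the same image in $S_0$ are at $\rho$-distance at most $4$.
\end{enumerate}
\end{prop}
\begin{proof}
If the segments meet, the complement of their intersection in each of them consists of at most two segments, which have $\kappa\leq1$ by Lemma \ref{lem:zip}. This gives all three conclusions in that case.

If they are disjoint, consider the first tree of the path in which their images meet. Edges identified in one step share a vertex, so the images have no common edge there. They have $\kappa\leq3$ by the first case, and so do $\sigma$ and $\sigma'$. This proves (a) and (b).

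Under the assumption of (c), the images in $S_{j-1}$ have a common edge by (a). Hence $\sigma$ and $\sigma'$ meet, and we are in the first case.
\end{proof}

\section{Comparison of two paths}\label{sec:compare}

In this section all paths end at a fixed tree $T\in\D$. Two legal segments, possibly in trees of different paths, \emph{correspond} if they have the same image in $T$.

\begin{prop}\label{prop:locate}
There is an absolute constant $C_1$ with the following property. Let $U$ come before $S$ in a path, with $d(U,S)\geq C_1$, and let $w_U\subset U$ be a legal segment with $\kappa(w_U)\geq5$. Let $S'_n\to\dots\to S'_0=T$ be a second path. Suppose that $w_U$ corresponds to a segment $w'_n\subset S'_n$ which does not cover $S'_n$, and let $w'_j$ be the image of $w'_n$ in $S'_j$. Then there is an index $j$ such that:
\begin{enumerate}
\item[(i)] $d(S,S'_j)\leq C_1$;
\item[(ii)] if $j\geq1$, some strand of $S$ corresponds to a subsegment of $w'_{j-1}$ with $\kappa\geq8$;
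\item[(iii)] if $V$ comes after $S$ in the first path and $d(S,V)\geq C_1$, then every segment of $S'_j$ which corresponds to a piece of $V$ has $\kappa\leq4$.
\end{enumerate}
\end{prop}

\begin{proof}
Remove a covering subsegment from each end of $w_U$ so as to leave a segment $w_U^\circ$ with $\kappa\geq3$. Let $w$ and $w^\circ$ be the images of $w_U$ and $w_U^\circ$ in $S$. For a subsegment $\mu$ of $w$, let $\kappa_j(\mu)$ be the covering number of the corresponding subsegment of $w'_j$. It does not increase with $j$.

\medskip
\emph{Step 1: choice of $j$.} By (S2) we may choose the family of strands of $S$ inside $w^\circ$. Call an edge $e$ of a chosen strand \emph{$j$-marked} if the parts of the strand above and below $e$ both have $\kappa_j\geq4$, and extend this notion by equivariance. The set of $j$-marked edges shrinks as $j$ grows, and it is empty for $j=n$. In each strand these edges form an interval. A subsegment of a chosen strand with no $j$-marked edge has $\kappa_j\leq8$.

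Let $j$ be the least index such that the edges which are not $j$-marked contain a loop. If $j\geq1$ there is a $(j-1)$-marked edge, which gives (ii).

Let $\gamma$ be a short element of $S$ which avoids the $j$-marked edges. By (S3), its axis has a fundamental domain made of at most $m$ pieces. Each of them corresponds to a segment of $S'_j$ with $\kappa\leq8$.

Let $V$ be as in (iii). If $C_1$ is large, Corollary \ref{cor:rho} applied to $\gamma$ shows that one of these pieces has $\kappa\geq27$ in $V$. By (S2), its image in $V$ contains nine edge-disjoint translates of any given strand. One of the nine corresponds to a segment of $S'_j$ which does not cover. So every piece of $V$ corresponds to some segment of $S'_j$ with $\kappa=0$, and (iii) follows from Proposition \ref{prop:lifts}(b).

For (i), by Corollary \ref{cor:rho} it suffices to find a vertex $p$ of $S'_j$ with $\rho(p,\gamma p)=O(N^3)$. If $j=0$ then $S'_j=T$, and the image of the fundamental domain gives $\rho(p,\gamma p)\leq9m$. From now on $j\geq1$, and \emph{marked} means $(j-1)$-marked.

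\medskip
\emph{Step 2: the position of a marked edge in $S'_j$.} Let $e$ be a marked edge. Write $e=ge_1$, where $e_1$ is an edge of $w^\circ$, and let $p_1$ be the vertex of $w'_j$ corresponding to the upper endpoint of $e_1$. We call $gp_1$ a \emph{position} of $e$. This notion is equivariant. We claim that any two positions of $e$ are at $\rho$-distance at most $16$.

We may assume that $e$ lies in a chosen strand $\nu_+e\,\nu_-$. Let $p$ be the position given by this occurrence of $e$ in $w^\circ$, and let $gp_1$ be another position. By (S1), the segment $gw$ contains $h(e\nu_-)$ for some $h\in G_e$. So both $gw'_j$ and $hw'_j$ contain segments corresponding to $h(e\nu_-)$. They start at $gp_1$ and at $hp$, and the second one has $\kappa\geq4$ in $S'_{j-1}$. Proposition \ref{prop:lifts}(c) gives $\rho(gp_1,hp)\leq4$. Next, $h$ fixes $\nu_+$, so both $w'_j$ and $hw'_j$ contain segments corresponding to $\nu_+$. They end at $p$ and at $hp$, and in the same way $\rho(p,hp)\leq4$. This proves the claim.

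\medskip
\emph{Step 3: Whitehead graphs.} The unmarked edges contain no loop, so collapsing them gives a tree $\bar S\in\D$, whose edges are the marked edges. For a vertex $v$ of $\bar S$, let $W_v$ be the graph whose vertices are the edges of $\bar S$ at $v$, two of them being joined if they are consecutive in a translate of the image of $w^\circ$. Since marked edges form an interval in each strand, $G_v$ has at most $12N$ orbits of vertices in $W_v$.

If $e,e_1$ are joined in $W_v$, a translate of $w^\circ$ goes from $e$ to $e_1$ through at most $m$ pieces with no marked edge. By Proposition \ref{prop:lifts}(b), every segment of $S'_j$ corresponding to one of these pieces has $\kappa\leq12$. So the positions of $e$ and $e_1$ are at $\rho$-distance $O(N)$.

Let $K$ be a component of $W_v$ and let $H\subset G_v$ be its stabilizer. The connected graph $K/H$ has at most $12N$ vertices. Fix a vertex $e$ of $K$ and a position $p$ of $e$. Every vertex of $K$ is within $12N$ of the orbit $He$, and $H$ is generated by elements $h$ which move $e$ by at most $24N+1$ in $K$. These generators satisfy $\rho(p,hp)=O(N^2)$.

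The group $H$ is elliptic in $S'_j$. Let $q_K$ be the projection of $p$ to its fixed subtree. If $q_K\neq p$, some generator $h$ moves the last edge of $[p,q_K]$, so $q_K\in[p,hp]$. Hence $\rho(p,q_K)=O(N^2)$. As $H$ fixes $q_K$, all positions of all vertices of $K$ are within $O(N^2)$ of $q_K$.

\medskip
\emph{Step 4: if $W_v$ is disconnected, no component has its stabilizer in $\A$.} Suppose that $K\neq W_v$ and $H\in\A$. Expand $\bar S$ at $v$ as in \cite[Section 1.2]{Pap21}. That is, replace $v$ by a star with leaves $G_v/H$, attach the edges of $gK$ to the leaf $gH$, attach the other edges to the centre, and extend equivariantly. This creates no vertex of valence $1$, and gives a tree $\hat S\in\D$ with $d(S,\hat S)\leq4$.

Choose an orbit of edges of $U$ which is sent onto a marked orbit. The segment $w_U^\circ$ crosses it at least three times. So $w_U^\circ$ contains a loop which begins and ends in this orbit, and whose element $\gamma_1$ crosses this orbit at most twice per period. The first and last edges of the loop survive in $\bar S$. Therefore any two consecutive edges of the axis of $\gamma_1$ in $\bar S$ are joined in a Whitehead graph, and $\gamma_1$ avoids the new edges of $\hat S$. Thus $\gamma_1$ is simple and $d(\gamma_1,S)\leq5$. Proposition \ref{prop:absorb}(a) bounds $d(\gamma_1,U)$. This contradicts $d(U,S)\geq C_1$ when $C_1$ is large.

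\medskip
\emph{Step 5: conclusion.} If $W_v$ is disconnected, the stabilizer of each component $K$ fixes no edge of $S'_j$, by Step 4. Its only fixed vertex $q_K$ is then the only fixed vertex of $G_v$, and does not depend on $K$. So, whether or not $W_v$ is connected, the positions of any two edges of $\bar S$ at $v$ are at $\rho$-distance $O(N^2)$.

Now follow $\gamma$ for one period. It crosses a marked edge, since the unmarked edges contain no loop. Each of its at most $m$ pieces meets the marked edges in an interval, possibly empty. The first and last edges of this interval have positions at $\rho$-distance at most $9$, by Step 1. The last edge of one non-empty interval and the first edge of the next are adjacent in $\bar S$. Adding up, $\rho(p,\gamma p)=O(N^3)$ for any position $p$ of a marked edge on the axis.
\end{proof}

\begin{defi}
Let $S$ be a tree of a path ending at $T$. A loxodromic element \emph{follows} $S$ if its axis in $T$ contains the image of a legal segment of $S$ with $\kappa\geq5$.
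\end{defi}

An element whose axis in $S$ is legal and covers $S$ follows $S$. An element which follows $S$ follows all later trees of the path, and covers $T$.

\begin{prop}\label{prop:key}
There is an absolute constant $C_2$ with the following property. Let $S_i\to\dots\to S_{i'}$ be a subpath, of diameter at least $C_2$, of a path ending at $T$. Let $y$ be a simple element which follows $S_i$. Let $S'_n\to\dots\to S'_0=T$ be a Whitehead path for $y$, or for a simple pair containing $y$. Then there is an index $j$ such that:
\begin{enumerate}
\item[(i)] $S'_j$ is within distance $C_1+2$ of the subpath;
\item[(ii)] every element which follows $S'_j$ follows $S_{i'}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $L$ be a large absolute constant. Pick trees $U=S_i,A,B,V,W$ in this order along the subpath, each at distance at least $L$ from the previous one. Let $w_U\subset U$ be a legal segment with $\kappa\geq5$ whose image lies in the axis of $y$. It corresponds to a subsegment $w'_n$ of the axis of $y$ in $S'_n$, which does not cover. Apply Proposition \ref{prop:locate} to the pairs $(U,A)$ and $(A,B)$, and let $j_A$ and $j_B$ be the indices obtained.

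If $j_B>j_A$, then (ii) for $B$ gives a strand of $B$ corresponding to a segment with $\kappa\geq8$ in $S'_{j_B-1}$, hence in $S'_{j_A}$. This contradicts (iii) for $A$. Moreover $d(S'_{j_A},S'_{j_B})\geq L-2C_1>0$, so $j_A>j_B$. Put $j=j_A-1$. Then $d(S'_j,A)\leq C_1+2$, which is our first claim.

By (ii) for $A$, the segment $w'_j$ contains a loop. A shortest such loop consists of at most $m+1$ pieces of $S'_j$. Since $d(S'_j,S'_{j_B})\geq L-2C_1-2$, Proposition \ref{prop:growth} shows that its image in $S'_{j_B}$ has $\kappa\geq5m(m+1)$. So one of the pieces, say $\mu$, has $\kappa\geq5m$ in $S'_{j_B}$.

Consider the subsegment of the image of $w_U$ in $V$ which corresponds to $\mu$. If it had no loop, it would consist of at most $m$ pieces of $V$. By (iii) for $B$, the image of $\mu$ in $S'_{j_B}$ would then have $\kappa<5m$. So this subsegment contains a loop. By Proposition \ref{prop:growth} it has $\kappa\geq5$ in $W$, and hence in $S_{i'}$.

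Finally, a segment of $S'_j$ with $\kappa\geq5$ contains a translate of $\mu$, by (S2). This proves the second claim.
\end{proof}

\section{Hyperbolicity}\label{sec:hyp}

\subsection{Detours are exponentially long}

A \emph{chain} of length $l$ is a sequence $y_0,\dots,y_l$ of simple elements such that each pair $\{y_i,y_{i+1}\}$ is simple. Put $C_3=C_1+2C_2+10$.

\begin{prop}\label{prop:chain}
Let $S_i\to\dots\to S_{i'}$ be a subpath, of diameter at least $C_2$, of a path ending at $T$. Let $y_0,\dots,y_l$ be a chain with $l\leq2^k$, all of whose elements are at distance greater than $C_3(k+1)$ from the subpath. If $y_0$ follows $S_i$, then $y_l$ follows $S_{i'}$.
\end{prop}
\begin{proof}
We use induction on $k$, for all paths ending at $T$ at once. For $k=0$, take a Whitehead path for $\{y_0,y_l\}$, and let $S'_j$ be given by Proposition \ref{prop:key}. The element $y_l$ is not adjacent to $S'_j$, so it covers it. As its axis is legal, it follows $S'_j$, and therefore $S_{i'}$.

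Assume the statement for $k$, and take a chain as in the statement for $k+1$. Take a Whitehead path for $y_0$, and let $S'_j$ be given by Proposition \ref{prop:key}. The first tree $S'_n$ is adjacent to $y_0$, so $d(S'_j,S'_n)>2C_2+4$. We can thus find $j<j'<j''\leq n$ such that the subpaths from $S'_{j''}$ to $S'_{j'}$ and from $S'_{j'}$ to $S'_j$ both have diameter between $C_2$ and $C_2+2$. All their trees are within $C_3$ of the original subpath, so they are at distance greater than $C_3(k+1)$ from the chain.

In particular $y_0$ covers $S'_{j''}$, and so follows it. Cut the chain into two chains of length at most $2^k$. By induction, the middle element follows $S'_{j'}$. By induction again, $y_l$ follows $S'_j$. Hence it follows $S_{i'}$.
\end{proof}

To apply this to a subpath of a Whitehead path, we need an element to start from.

\begin{lem}\label{lem:short}
There is an absolute constant $C_4$ with the following property. Let $U$ come before $S$ in a path ending at $T$. Suppose that the strands of $U$ are legal and that $d(U,S)\geq C_4$. Then every short element $\gamma$ of $U$ follows $S$.
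\end{lem}
\begin{proof}
A fundamental domain of $\gamma$ in $U$ consists of at most $m$ legal pieces. So the axis of $\gamma$ in $S$ is a concatenation of legal segments, with at most $m$ of them per period. If $C_4$ is large, Corollary \ref{cor:rho} shows that one of them, $\sigma$, has $\kappa(\sigma)\geq8m+5$.

Let $\ell$ be the axis of $\gamma$ in $T$. The edges of $\sigma$ which are not sent into $\ell$ form at most two subsegments. Let $\tau$ be one of them. Extend it to a maximal subsegment $\hat\tau$ of the axis in $S$ none of whose edges is sent onto an edge of $\ell$. Then $\hat\tau$ is shorter than a period, and its two ends have the same image in $T$. So every edge of the image of $\tau$ is crossed a second time, by one of the at most $m$ other legal segments which make up $\hat\tau$.

By Proposition \ref{prop:lifts}(a), each of these accounts for a subsegment of $\tau$ with $\kappa\leq3$. Hence $\kappa(\tau)+1\leq4m$. The part of $\sigma$ which is sent into $\ell$ therefore has $\kappa\geq5$.
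\end{proof}

\begin{prop}\label{prop:detour}
There is an absolute constant $C_5$ with the following property. Let $S_b\to\dots\to S_a$ be a subpath of a Whitehead path, and let $c$ be an edge path of length $L$ in $X$ from $S_b$ to $S_a$. Then $d(S_i,c)\leq C_5\log_2(L+2)$ for all $a\leq i\leq b$.
\end{prop}
\begin{proof}
Truncating the Whitehead path at $S_a$, we may assume that $a=0$, and we put $T=S_0$. Let $y$ be an element for which it is a Whitehead path. We may assume that $S_i$ is at distance greater than $C_2+C_4+2$ from both $S_b$ and $T$. Choose $i'<i$ such that the subpath from $S_i$ to $S_{i'}$ has diameter between $C_2$ and $C_2+2$.

There is an element $y_0$ adjacent to $S_b$ which follows $S_i$. Indeed, if $y$ does not cover $S_b$, then it covers $S_i$, and we take $y_0=y$. If $y$ covers $S_b$, then the strands of $S_b$ are legal by (S2), and Lemma \ref{lem:short} applies.

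Let $z$ be adjacent to $T$. List $y_0$, then the elements met along $c$, then $z$. Two consecutive terms are adjacent to a common tree of $c$, in which each avoids an orbit of edges. As $N\geq3$, we can insert between them an element which avoids both orbits. We get a chain from $y_0$ to $z$, of length at most $L+2$, within distance $1$ of $c$.

Since $z$ does not cover $T$, it does not follow $S_{i'}$. Apply Proposition \ref{prop:chain} with $k=\lceil\log_2(L+2)\rceil$. Some element of the chain must be within $C_3(k+1)+C_2+2$ of $S_i$.
\end{proof}

\subsection{Proof of the theorems}

What remains is a variant of the usual proof of the stability of quasi-geodesics \cite[III.H.1]{BH}.

\begin{proof}[Proof of Theorem \ref{theo:geod}]
Let $P$ be a subpath of a Whitehead path. Let $c$ be an edge path in $X$ with the same ends, such that each subpath of $c$ with ends $u,v$ has length at most $3d(u,v)+20$. We bound the Hausdorff distance between $P$ and $c$. This includes the case where $c$ is a geodesic.

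Let $x$ be a tree of $P$ at maximal distance $D$ from $c$. Starting from $x$, move along $P$ in each direction until the distance to $x$ reaches $2D$, or until $P$ ends. We get trees $x_\pm$ within $2D+2$ of $x$. Join them to nearest points of $c$, and join these points along $c$. The resulting path from $x_-$ to $x_+$ has length at most $20D+32$ and stays at distance at least $D$ from $x$. By Proposition \ref{prop:detour},
\[
D\leq C_5\log_2(20D+34),
\]
so $D$ is bounded by an absolute constant $D_0$.

Conversely, nearest points of $c$ to two consecutive trees of $P$ bound a subpath of $c$ of length at most $6D_0+26$. These subpaths cover $c$, so $c$ stays uniformly close to $P$.

Each step of the algorithm of \cite{Pap21} produces a fold or a collapse onto the previous tree, which is isometric on the axis. On a simple element, the algorithm stops at a tree which is not covered. So its output is a Whitehead path.
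\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Consider a geodesic triangle in $X$ with vertices $x,y,z$, and let $p$ be a point of $[x,y]$ nearest to $z$. Each subpath of $[z,p]\cup[p,x]$ has length at most three times the distance between its ends. By Lemma \ref{lem:exist}, there is a Whitehead path $P$ which starts within distance $2$ of $z$ and ends within distance $1$ of $x$. After adding at most three edges, both $[z,x]$ and $[z,p]\cup[p,x]$ satisfy the assumption made on $c$ in the previous proof. Both are therefore uniformly close to $P$, and $[p,x]$ lies in a uniform neighbourhood of $[z,x]$.

Likewise $[p,y]$ lies in a uniform neighbourhood of $[z,y]$. So triangles in $X$ are uniformly thin, and we conclude by Lemma \ref{lem:qi}.
\end{proof}

\section{Fully irreducible automorphisms}\label{sec:iwip}

In this section $G$ is a GBS group, $\D$ is its cyclic deformation space or a restricted one, and $\phi$ is an automorphism preserving $\A$. As $N\geq3$, the group $G$ is not solvable. We use two results of Papin.
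\begin{itemize}
\item[(P1)] Decreasing sequences of special factors are stationary \cite[Section 4]{Pap21}.
\item[(P2)] The Whitehead algorithm \cite[Sections 1.2, 2.3 and 3]{Pap21} starts from a subdivision of the given tree. On a simple element or pair, it produces a Whitehead path, read backwards. Each step is constructed algorithmically from a vertex and from subsets of the finite set of edges at that vertex, so finitely many steps are possible from a given tree. Each step adds an orbit of edges, except for unfoldings of type C. These keep the number of orbits, and there is no infinite sequence of them.
\end{itemize}

The trees of $\D$ are locally finite and equivariantly quasi-isometric. So a line, viewed as a pair of ends, can be realized in each of them, and $\phi$ acts on lines. Let $h$ be an equivariant or $\phi^k$-equivariant map between trees of $\D$ which sends edges to segments. There is a \emph{cancellation constant} $b(h)$, computable from a quasi-inverse of $h$, with the following property. For a segment $\sigma$, remove $b(h)$ edges from each end of the geodesic joining the ends of $h(\sigma)$, and call the result $h_\#(\sigma)$. Then $h_\#(\sigma)$ lies in the realization of the image of every line containing $\sigma$.

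A line is \emph{carried} by a factor if it lies in the minimal subtree of a conjugate of that factor. A line which does not cover $S$ is carried by a factor visible in $S$. By the proof of Lemma \ref{lem:inter}, a line carried by $H$ and by $H'$ is carried by some intersection $H\cap gH'g^{-1}$.

\subsection{Escape from finitely many factors}

\begin{lem}\label{lem:escape}
Let $\phi$ be fully irreducible and let $\cS$ be a finite subset of $\D$. Then:
\begin{itemize}
\item[$(*)$] there is $K$ such that, for every line $\ell$, one of the lines $\ell,\phi(\ell),\dots,\phi^K(\ell)$ covers every tree of $\cS$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\cH_0$ be the finite set of conjugacy classes of factors visible in trees of $\cS$. Define $\cH_{k+1}$ from $\cH_k$ as follows. Keep a member $A$ if it is conjugate into a member of $\phi^{-k-1}(\cH_0)$. Otherwise replace it by its non-elliptic intersections with the conjugates of these members. By Lemma \ref{lem:inter}, these form finitely many classes of factors, each strictly contained in $A$.

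By induction, a factor is conjugate into a member of $\cH_k$ if and only if its images under $\phi^0,\dots,\phi^k$ are all conjugate into members of $\cH_0$. Likewise, a line is carried by a member of $\cH_k$ if these images of it are all carried by members of $\cH_0$.

By (P1) and K\H{o}nig's lemma, the sequence $\cH_k$ is constant from some index $K$ on. Then $\phi$ sends each member of $\cH_K$ into a conjugate of a member of $\cH_K$. Suppose $\cH_K$ is not empty. There are then a factor $A$ and an automorphism $\psi$, in the outer class of a positive power of $\phi$, with $\psi(A)\subset A$. Applying (P1) to the sequence $\psi^k(A)$ gives $\psi(A)=A$, contrary to full irreducibility. So $\cH_K$ is empty, which proves $(*)$.
\end{proof}

\subsection{A criterion for loxodromic automorphisms}

A \emph{train track representative} of $\phi$ is a $\phi$-equivariant map $f:T\to T$, with $T\in\D$, which sends vertices to vertices and all of whose iterates are injective on each edge. It is \emph{primitive} if some iterate sends every edge to a covering segment. Fix such an $f$. Replacing $\phi$ by a power, we assume that $f$ itself sends every edge to a covering segment.

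A \emph{leaf segment} is a subsegment of $f^k(e)$, for some edge $e$ and some $k\geq0$. A \emph{leaf} is a line all of whose subsegments are leaf segments. Leaves exist by local finiteness, and $\phi$ sends leaves to leaves. By primitivity, each leaf segment has a translate in every long enough leaf segment. Put $L=2b(f)+1$. Since $f$ at least doubles the length of leaf segments, we have:
\begin{itemize}
\item[(L)] if a line contains a leaf segment of length $l\geq L$, then its image under $\phi$ contains one of length $l+1$.
\end{itemize}

Let $E\geq N$ be the number of orbits of edges of $T$, and put $M=12E(L+1)$. Start from the barycentric subdivision of $T$, and perform steps of the Whitehead algorithm in all possible ways, stopping as soon as there are more than $M$ orbits of edges. Let $\cS$ be the set of all trees encountered, each with its map to the subdivision of $T$. By (P2) and K\H{o}nig's lemma, $\cS$ is finite and can be computed.

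Given a simple element or pair, run the algorithm on it until the current tree either is not covered by the axes or has more than $M$ orbits of edges. We call this tree of $\cS$ its \emph{stopping tree}.

\begin{prop}\label{prop:criterion}
The following are equivalent:
\begin{enumerate}
\item $\phi$ is fully irreducible;
\item property $(*)$ holds for this set $\cS$;
\item $\phi$ acts loxodromically on $X$.
\end{enumerate}
\end{prop}
\begin{proof}
Lemma \ref{lem:escape} shows that 1 implies 2. A periodic factor has a finite orbit in $\F(\D)$, so 3 implies 1. Assume 2, with constant $K$.

\emph{There is $L'$ such that every legal segment of a tree $S\in\cS$ which is sent onto a leaf segment of length $L'$ has $\kappa\geq3$.} Otherwise some $S\in\cS$ contains arbitrarily long legal segments which avoid a fixed orbit of edges and are sent to leaf segments. By local finiteness, some leaf avoids this orbit in $S$. Every leaf is a limit of translates of this one, so every leaf avoids this orbit. This contradicts $(*)$ applied to a leaf.

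For a simple element $y$, let $t(y)\in\Z\cup\{\pm\infty\}$ be the infimum of the integers $k$ such that the axis of $\phi^k(y)$ in $T$ contains a leaf segment of length $L$. By (L), all larger integers have the same property. Clearly $t(\phi(y))=t(y)-1$.

\emph{If $y$ is a short element of $T$, then $t(y)$ is finite.} Long leaf segments cover $T$, so they do not lie in the axis of $y$, and (L) gives $t(y)>-\infty$. By $(*)$, some $\phi^k(y)$ with $k\geq0$ covers its own stopping tree. That tree has more than $M$ orbits of edges, so $\phi^k(y)$ has translation length greater than $M/2\geq2EL$ in $T$. On the other hand $y$ has translation length at most $2E$, so a fundamental domain of $\phi^k(y)$ is a concatenation of at most $2E$ leaf segments. One of them has length at least $L$.

\emph{If $\{y,y'\}$ is simple, then $t(y')\leq t(y)+L'+K$.} Let $k_0\geq t(y)+L'$ be an integer. By $(*)$, there is $k\in[k_0,k_0+K]$ such that $\phi^k(y')$ covers every tree of $\cS$. Let $S$ be the stopping tree of $\{\phi^k(y),\phi^k(y')\}$. It is covered, so it has more than $M$ orbits of edges, and one of its strands has more than $2L+2$ edges.

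By (L), the axis of $\phi^k(y)$ in $T$ contains a leaf segment of length $L'$. The corresponding part of the axis in $S$ has $\kappa\geq3$, so it contains a translate of the long strand, by (S2). The image of this strand in $T$ thus contains a leaf segment of length $L$. As $\phi^k(y')$ covers $S$ and its axis is legal, this axis contains a translate of the same strand. Hence $t(y')\leq k$.

Two simple elements $y,y'$ are joined by a chain of length at most $d(y,y')$, as in the proof of Proposition \ref{prop:detour}. So $t$ is finite everywhere and $(L'+K)$-Lipschitz. It follows that $d(y,\phi^k(y))\geq k/(L'+K)$ for all $k\geq0$.
\end{proof}

This proves Theorem \ref{theo:lox}.

\begin{proof}[Proof of Theorem \ref{theo:algo} and Corollary \ref{cor:modulus}]
We run two searches in parallel.

The first one enumerates the trees of $\D$ by expansions and collapses \cite{For02}, their visible factors $H$, the integers $p\geq1$ and the elements $g\in G$. It tests on generators whether $g\phi^p(H)g^{-1}\subset H$, which amounts to reducing paths in a graph of groups \cite[Section 3]{Pap21}. By (P1), such an inclusion is an equality. So this search succeeds if and only if $\phi$ is not fully irreducible.

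The second one computes $\cS$, and for each $S\in\cS$ an equivariant map $h_S:T\to S$ sending edges to segments. It then looks for integers $K,R$ with the following property: for every segment $\sigma$ of length $R$ in $T$, there is $k\leq K$ such that $(h_S\circ f^k)_\#(\sigma)$ covers $S$ for all $S\in\cS$. There are finitely many orbits of such segments, so this can be checked.

The property implies $(*)$. Conversely, suppose that $(*)$ holds with constant $K$, and that the property fails for this $K$ and every $R$. After translation, a sequence of longer and longer bad segments converges to a line $\ell$. Some $\phi^k(\ell)$ with $k\leq K$ covers all trees of $\cS$. By bounded cancellation, the same holds for the trimmed images of any segment containing a large enough part of $\ell$, a contradiction. By Proposition \ref{prop:criterion}, the second search succeeds if and only if $\phi$ is fully irreducible.

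In Corollary \ref{cor:modulus}, a fully irreducible automorphism has a primitive train track representative, so it is loxodromic. To decide, begin the second search by enumerating representatives of $\phi$ until a primitive train track representative appears. Each test is finite, as there are finitely many orbits of turns.
\end{proof}

For $G=F_n\times\Z$, the complex $\F(\D)$ is the complex of free factors of $F_n$. We finish with a family of non-unimodular groups for which it is also unbounded.

\begin{ex}
Let $n\geq2$ and
\[
G=\langle a,s,t_1,\dots,t_n\mid sa^2s^{-1}=a^3,\ t_ia^2t_i^{-1}=a^2\rangle .
\]
Put $z=a^2$ and $b=s^{-1}as$, and let $\A$ consist of the subgroups of the conjugates of $\langle z\rangle$. The moduli of $G$ are the powers of $3/2$, so no conjugate of $\langle z\rangle$ properly contains another. Each $S\in\D$ is an equivariant image of the Bass--Serre tree of the presentation, so all its edge stabilizers are conjugate to $\langle z\rangle$. The centralizer of $z$ is $C=\langle a,b,t_1,\dots,t_n\rangle$. The quotient $P=C/\langle z\rangle\simeq\Z/2*\Z/3*F_n$ acts on $\Fix_S(z)$ with trivial edge stabilizers and finite vertex stabilizers, and each orbit of edges of $S$ meets $\Fix_S(z)$ in one $P$-orbit.

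Let $H$ be a factor visible in $S$, or $G$ itself, and let $e$ be an edge of $S_H$. At each endpoint $v$ of $e$, another edge of $S_H$ is fixed by $G_e$: a translate of $e$ if $G_v\neq G_e$, and any other edge if $G_v=G_e$. So $e$ lies on a line of $S_H$ fixed by $G_e$. Taking $H=G$ shows that $\Fix_S(z)$ is a minimal $P$-tree. In general, a loop in such a line gives a loxodromic element of $H$ which is conjugate into $C$. With Lemma \ref{lem:inter}, this shows that $S\mapsto\Fix_S(z)$ is Lipschitz from the graph $X$ of $G$ to that of $P$.

Some automorphism of $P$ is loxodromic on the latter graph \cite{GH22}. A power of it sends the images of $a$ and $b$ to conjugates of themselves, say by the images of $u,v\in C$. This power lifts to $C$, and extends to $G$ by $s\mapsto usv^{-1}$. The automorphism of $G$ obtained is loxodromic on $\F(\D)$, and hence fully irreducible.
\end{ex}

\begin{thebibliography}{99}

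\bibitem{AK} Y. Algom-Kfir, Strongly contracting geodesics in Outer space, \emph{Geom. Topol.} 15 (2011).

\bibitem{Aou} T. Aougab, Uniform hyperbolicity of the graphs of curves, \emph{Geom. Topol.} 17 (2013).

\bibitem{Awe} B. Awerbuch, Complexity of network synchronization, \emph{J. ACM} 32 (1985).

\bibitem{BF91} M. Bestvina and M. Feighn, Bounding the complexity of simplicial group actions on trees, \emph{Invent. Math.} 103 (1991).

\bibitem{BF14} M. Bestvina and M. Feighn, Hyperbolicity of the complex of free factors, \emph{Adv. Math.} 256 (2014).

\bibitem{BFH} M. Bestvina, M. Feighn and M. Handel, Laminations, trees, and irreducible automorphisms of free groups, \emph{Geom. Funct. Anal.} 7 (1997).

\bibitem{Bow} B. H. Bowditch, Uniform hyperbolicity of the curve graphs, \emph{Pacific J. Math.} 269 (2014).

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

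\bibitem{Clay} M. Clay, Deformation spaces of $G$-trees and automorphisms of Baumslag-Solitar groups, \emph{Groups Geom. Dyn.} 3 (2009).

\bibitem{CL} D. J. Collins and F. Levin, Automorphisms and Hopficity of certain Baumslag-Solitar groups, \emph{Arch. Math.} 40 (1983).

\bibitem{For02} M. Forester, Deformation and rigidity of simplicial group actions on trees, \emph{Geom. Topol.} 6 (2002).

\bibitem{For06} M. Forester, Splittings of generalized Baumslag-Solitar groups, \emph{Geom. Dedicata} 121 (2006).

\bibitem{GH19} V. Guirardel and C. Horbez, Algebraic laminations for free products and arational trees, \emph{Math. Z.} 293 (2019).

\bibitem{GH22} V. Guirardel and C. Horbez, Boundaries of relative factor graphs and subgroup classification for automorphisms of free products, \emph{Geom. Topol.} 26 (2022).

\bibitem{GL07} V. Guirardel and G. Levitt, Deformation spaces of trees, \emph{Groups Geom. Dyn.} 1 (2007).

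\bibitem{GL17} V. Guirardel and G. Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque 395 (2017).

\bibitem{HM13} M. Handel and L. Mosher, The free splitting complex of a free group, I: hyperbolicity, \emph{Geom. Topol.} 17 (2013).

\bibitem{HM14} M. Handel and L. Mosher, Relative free splitting and free factor complexes I: hyperbolicity, arXiv:1407.3508; see also their overview, arXiv:2607.19249.

\bibitem{HH} A. Hilion and C. Horbez, The hyperbolicity of the sphere complex via surgery paths, \emph{J. Reine Angew. Math.} 730 (2017).

\bibitem{KR} I. Kapovich and K. Rafi, On hyperbolicity of free splitting and free factor complexes, \emph{Groups Geom. Dyn.} 8 (2014).

\bibitem{MM} H. Masur and Y. Minsky, Geometry of the complex of curves I: hyperbolicity, \emph{Invent. Math.} 138 (1999).

\bibitem{Mei} S. Meinert, The Lipschitz metric on deformation spaces of $G$-trees, \emph{Algebr. Geom. Topol.} 15 (2015); numbering as in arXiv:1312.1829.

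\bibitem{Pap21} C. Papin, Whitehead algorithm for generalized Baumslag-Solitar groups, arXiv:2107.12805.

\bibitem{Pap22a} C. Papin, Detection of fully irreducible automorphisms in generalized Baumslag-Solitar groups, arXiv:2205.08791.

\bibitem{Pap22b} C. Papin, Strongly contracting axes for fully irreducible automorphisms of generalized Baumslag-Solitar groups, arXiv:2206.04010.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
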